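\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newcommand{\per}{\operatorname{per}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Perimeter of intersections of congruent disks]{Perimeter of intersections of congruent disks under contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Alexander conjectured in 1985 that the perimeter of an intersection of
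disks of radius $r$ cannot decrease when the set of centers is contracted.
It is enough to consider centers filling a convex set whose boundary has
curvature at least $1/r$. We prove the conjectured inequality, for every
contraction, when the curvature is at least $4/r$. Equivalently, if $q$ is any
contraction of a finite configuration $p$ lying in a disk of radius $r$, then
the $4r$-spindle convex hull of $q$ has no larger perimeter than the
$r$-spindle convex hull of $p$. Thus the conjecture is true up to a factor
$4$ in the radius. We do not remove this factor. The proof studies the
equilibrium stress carried by an extremal pair of configurations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\begin{itemize}
\item $B(x,r)$ - closed disk in $\mathbb{R}^2$ with center $x$ and radius $r$.
\item $J$ - counterclockwise rotation by $\pi/2$.
\item $\conv E$ - convex hull of $E$.
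\item $\per E$, $\area E$ - perimeter and area of a compact convex set $E$.
\item $Y_r(E)=\bigcap_{x\in E}B(x,r)$.
\item $K_r(E)$ - $r$-spindle convex hull of $E$.
\item $L_r(E)=\per K_r(E)$.
\end{itemize}

\section{Introduction}

A configuration $q=(q_1,\ldots,q_N)$ of points of the plane is a
\emph{contraction} of $p=(p_1,\ldots,p_N)$ if
$|q_i-q_j|\le |p_i-p_j|$ for all $i,j$. This paper is concerned with the
effect of contractions on the perimeter of the intersection $Y_r(p)$ of
congruent disks. It is convenient to work with the following dual set.

\begin{definition}
Suppose that $E$ lies in a disk of radius $r$. Its \emph{$r$-spindle convex
hull} $K_r(E)$ is the intersection of all closed disks of radius $r$
containing $E$. A set which coincides with this hull is called
\emph{$r$-spindle convex}.
\end{definition}

A smooth convex body is $r$-spindle convex exactly when the curvature of its
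boundary is at least $1/r$. The perimeter $L_r(p)$ of the hull satisfies
\begin{equation}\label{dual}
L_r(p)+\per Y_r(p)=2\pi r,
\end{equation}
and it decreases to $\per\conv p$ as $r\to\infty$. For the basic properties
of spindle convex sets, see \cite{BLNP}.

\begin{example}\label{two}
For two points at distance $d\le 2r$, the hull is a lens and
$L_r=4r\arcsin(d/2r)$. This expression increases with $d$ and decreases
with $r$.
\end{example}

V.~N.~Sudakov \cite{Su}, R.~Alexander \cite{A}, and V.~Capoyleas and J.~Pach
\cite{CP} proved that contractions do not increase $\per\conv p$. K.~Bezdek
and R.~Connelly \cite{BC} proved that they do not decrease $\area Y_r(p)$.
The latter result is a part of the planar case of the Kneser--Poulsen
conjecture; see \cite{ABPR} for recent progress in higher dimensions. The
corresponding statement for the perimeter was conjectured in \cite{A}.

\begin{problem}[Alexander]\label{Alex}
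Let $q$ be a contraction of $p$ and let $Y_r(p)\ne\emptyset$. Is it true that
$\per Y_r(q)\ge\per Y_r(p)$, or equivalently, that $L_r(q)\le L_r(p)$?
\end{problem}

Several special cases were settled by Bezdek, Connelly and B.~Csik\'os
\cite{BCC}. I.~Gorbovickis \cite{G} obtained the inequality for all $r$ above
a threshold which depends on $p$ and $q$. The theorem on convex hulls does not
give a threshold independent of the contraction. The reason is that an edge of
length $d$ gains about $d^3/24r^2$ when it is replaced by an arc of radius $r$,
and a contraction may create long edges where there were none.

Our main result, Theorem~\ref{main}, is the inequality
\begin{equation}\label{intro}
L_{4r}(q)\le L_r(p),
\end{equation}
which holds under the assumptions of Problem~\ref{Alex} with no restriction
on the number of points, their position, or the contraction. It gives
Alexander's inequality itself whenever the centers fill an $(r/4)$-spindle
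convex set; see Corollary~\ref{cor}. This is a partial solution only. The full
conjecture amounts to the same two statements with $1$ in place of $4$, and we
do not prove it.

Section~2 contains the necessary facts about hulls. In Section~3 we suppose
that (\ref{intro}) fails and vary $p$ and $q$ simultaneously. The Lagrange
multipliers of an extremal pair form a stress common to both configurations,
and this stress has no crossings in $p$. The combination of linear programming
duality with the Maxwell--Cremona lifting of a planar stress, which we use
there, is borrowed from the work of Connelly, E.~Demaine and G.~Rote \cite{CDR}
on the carpenter's rule problem. In Section~4 we compare the two configurations
at each point separately. These estimates are added up in Section~5.

\section{Preliminary results on spindle convex hulls}

We need two classical theorems. The first one is due to M.~Kirszbraun
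\cite{K}, and the second one is Minkowski's inequality for the mixed area; see
\cite[Chapter 7]{S}.

\begin{proposition}\label{Kirsz}
Every $1$-Lipschitz map from a subset of $\mathbb{R}^2$ into $\mathbb{R}^2$
has a $1$-Lipschitz extension to $\mathbb{R}^2$. In particular, if $p$ lies in
a disk of radius $r$, then so does every contraction of $p$.
\end{proposition}

\begin{proposition}\label{Mink}
Let $R$ be a convex polygon with side lengths $\phi_j$ and outer unit normals
$e_j$. If $C$ is a convex body with support function $h_C$, then
$$
4\,\area R\cdot\area C\le\Big(\sum_j\phi_j\,h_C(e_j)\Big)^2 .
$$
\end{proposition}

In the rest of this section, $p$ consists of $N\ge2$ distinct points and
$Y_r(p)$ has interior points. We recall the structure of $K=K_r(p)$. Its
boundary consists of finitely many arcs of radius $r$, each shorter than a
semicircle, which are centered at the corners of $Y_r(p)$ and join points
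of $p$. Together with any two points, $K$ contains the lens spanned by them.
Let $H$ be the set of indices $i$ with $p_i\in\partial K$. For $i\in H$, the
inner unit normals of $K$ at $p_i$ are the unit vectors $u$ with
$p_i+ru\in Y_r(p)$, that is, with
\begin{equation}\label{normal}
\langle p_j-p_i,u\rangle\ge |p_j-p_i|^2/2r\quad\mbox{for all $j$.}
\end{equation}
They form an arc, whose length we denote by $\alpha_i\in[0,\pi)$. Thus
$\per Y_r(p)=r\sum\alpha_i$, and (\ref{dual}) says that the total turning of
$\partial K$ is $2\pi$. It follows from (\ref{normal}) that
\begin{equation}\label{chord}
|p_j-p_i|\le 2r\cos(\alpha_i/2)\quad\mbox{for all $j$.}
\end{equation}
Let $V=\{i\in H:\,\alpha_i>0\}$ be the set of \emph{vertices}. The disks
centered at the other points can be omitted without changing $Y_r(p)$.

We orient $\partial K$ counterclockwise. At $p_i$, $i\in H$, the sign $+$
refers to the outgoing part of $\partial K$ and the sign $-$ to the incoming
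part. Let $v_i^\pm$ be the unit tangents of these parts at $p_i$, both pointing
away from $p_i$, and let $u_i^\pm$ be their inner unit normals.

\begin{definition}\label{data}
Given $i\in H$ and numbers $t_i^\pm\ge0$, we put
$$
\theta_i^\pm=\arctan t_i^\pm,\qquad \tau_i^\pm=\sec\theta_i^\pm,\qquad
e_i^\pm=(v_i^\pm+t_i^\pm u_i^\pm)/\tau_i^\pm,\qquad
F_i=\tau_i^+e_i^++\tau_i^-e_i^-,
$$
$$
\psi_i=\alpha_i+\theta_i^++\theta_i^-,\qquad \chi_i=(\pi-\psi_i)/2,\qquad
\ell_i=\alpha_i+t_i^++t_i^-,\qquad \varepsilon_i=\ell_i-\psi_i\ge0 .
$$
For $i\notin H$ we put $F_i=0$.
\end{definition}

The vectors $e_i^\pm$ have unit length, and they make the angle $2\chi_i$ if
$\chi_i\ge0$. The vector $F_i$ is an affine function of $t_i^\pm$. Since
$|v_i^++v_i^-|=2\sin(\alpha_i/2)$, we have
\begin{equation}\label{Fl}
|F_i|\le\ell_i,\quad\mbox{with equality if $i\in H\setminus V$.}
\end{equation}

\begin{lemma}\label{Fbounds}
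If $\chi_i\ge0$, then
$(\tau_i^++\tau_i^-)\cos\chi_i\le|F_i|\le2\max\{\tau_i^+,\tau_i^-\}\cos\chi_i$.
\end{lemma}

\noindent\emph{Proof.} The first inequality follows by projecting $F_i$ onto
the bisector of $e_i^\pm$. For the second one, we drop the index and assume
that $\tau^+\ge\tau^-$. Then
$$
(2\tau^+\cos\chi)^2-|F|^2=(\tau^+-\tau^-)(\tau^++\tau^--2\tau^+\cos\psi)\ge0,
$$
because $\tau^+\cos\psi\le\tau^+\cos\theta^+=1$. \hfill$\Box$

\medskip

The function $L_r$ need not be differentiable at $p$ if $H\ne V$. For
$V\subset S\subset H$ and configurations $x$ near $p$, we put
$$
L^S(x)=\sum 2r\arcsin(|x_a-x_b|/2r),
$$
where $a$ runs over $S$ and $b$ is the next element of $S$ along $\partial K$.
For $i\in S$, let $2r\theta_i^{S,\pm}$ be the lengths of the arcs of
$\partial K$ from $p_i$ to its two neighbors in $S$. For $i\in H\setminus S$,
let $\theta_i^{S,\pm}=0$. Let $F_i^S$ be the vectors of Definition~\ref{data}
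for $t_i^{S,\pm}=\tan\theta_i^{S,\pm}$.

\begin{lemma}\label{local}
We have $L^S(p)=L_r(p)$ and $\nabla_iL^S(p)=-F_i^S$ for every $S$. Moreover,
\begin{equation}\label{sums}
\sum_{i\in H}(\alpha_i+\theta_i^{S,+}+\theta_i^{S,-})=2\pi,\qquad
\sum_i\langle F_i^S,p_i\rangle=-r\sum_{i\in H}(t_i^{S,+}+t_i^{S,-}).
\end{equation}
For every $x$ close enough to $p$ there is $S$ such that $L_r(x)=L^S(x)$.
\end{lemma}

\noindent\emph{Proof.} An arc of length $2r\theta$ has a chord of length
$d=2r\sin\theta$, which makes the angle $\theta$ with the arc. The derivative
of $2r\arcsin(d/2r)$ with respect to $d$ is $\sec\theta$, and
$d\sec\theta=2r\tan\theta$. This gives all the formulas. If $x$ is close to
$p$, then (\ref{normal}) shows that its set of vertices $S$ contains $V$ and is
contained in $H$. The points $p_i$, $i\in H$, are in strictly convex position.
Hence their cyclic order is preserved, and $L_r(x)=L^S(x)$. \hfill$\Box$

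\section{Extremal pairs of configurations}

Throughout Sections~3 and 4 we assume that (\ref{intro}) is false. After
scaling, $r=1$. Let $N$ be the least number of points in a counterexample.
By Example~\ref{two}, $N\ge3$.

\begin{lemma}\label{extremal}
The difference $L_1(p)-L_4(q)$ attains a negative minimum over all pairs of
$N$-point configurations such that $Y_1(p)\ne\emptyset$ and $q$ is a
contraction of $p$. For a minimizing pair, $Y_1(p)$ and $Y_4(q)$ have interior
points, and $q_1,\ldots,q_N$ are distinct vertices of $K_4(q)$.
\end{lemma}

\noindent\emph{Proof.} Up to translations, these pairs form a compact set on
which the difference is continuous. By Proposition~\ref{Kirsz}, $q$ lies in a
unit disk. Hence $Y_4(q)$ contains a disk of radius $3$ and $L_4(q)\le2\pi$.
For a minimizing pair we get $L_1(p)<2\pi$. So $Y_1(p)$ is not a point, and
therefore it has interior points.

If some $q_i$ were a repeated point or were not a vertex, we could delete
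$p_i$ and $q_i$. This does not change $L_4(q)$ and does not increase $L_1(p)$,
which contradicts the choice of $N$. \hfill$\Box$

\medskip

We fix a minimizing pair. The points $p_i$ are distinct as well. The unprimed
notation of Section~2 will refer to $p$ and the radius $1$. Primed letters will
refer to $q$, the radius $4$, and the only possible set $S=\{1,\ldots,N\}$.
Thus $e_i'^\pm$ point along the two sides of the strictly convex polygon
$\conv q$ at $q_i$, we have $0<\chi_i'<\pi/2$, and $F_i'\ne0$. Since all
distances are at most $2$,
\begin{equation}\label{small}
0<\sin\theta_i'^\pm\le1/4,\qquad t_i'^\pm\le1/\sqrt{15}<0.26,\qquad
\tau_i'^\pm<1.04 .
\end{equation}
A pair of indices $i\ne j$ is called \emph{tight} if $|p_i-p_j|=|q_i-q_j|$.

\begin{lemma}\label{stress}
There are numbers $\gamma_S\ge0$ with $\sum\gamma_S=1$ and numbers
$\omega_{ij}=\omega_{ji}\ge0$, vanishing unless the pair $i,j$ is tight, with
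the following properties.
\begin{enumerate}
\item For every $i$,
\begin{equation}\label{equil}
\sum_S\gamma_SF_i^S=\sum_j\omega_{ij}(p_j-p_i),\qquad
F_i'=\sum_j\omega_{ij}(q_j-q_i).
\end{equation}
\item The open segments $(p_i,p_j)$ with $\omega_{ij}>0$ are pairwise disjoint
and contain no points of $p$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} (1) By Lemma~\ref{local} and minimality, there is no
direction in the space of pairs along which all the functions $L^S(p)-L_4(q)$,
and all the functions $|q_i-q_j|^2-|p_i-p_j|^2$ for tight pairs, have negative
derivatives. Hence $0$ is a convex combination of the gradients of these
functions. This gives (\ref{equil}) with nonnegative coefficients, not all
zero, and with $F_i'$ multiplied by $\sum\gamma_S$. If all $\gamma_S$ were
zero, then multiplying the first equation by $p_i$ and summing over $i$ would
give $\sum\omega_{ij}|p_i-p_j|^2=0$, so all coefficients would vanish. Thus we
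may assume that $\sum\gamma_S=1$.

(2) We fix the numbers $\gamma_S$. The same computation shows that
$\sum\omega_{ij}|p_i-p_j|^2$ is then determined. So the admissible $\omega$
form a compact set, and we choose one with the largest sum $\sum\omega_{ij}$.

Suppose that (2) fails. Then there is an affine dependence $\sum c_ip_i=0$,
$\sum c_i=0$, among three or four of the points, such that all $c_i\ne0$ and
$\omega_{ij}>0$ whenever $i\ne j$ and $c_ic_j>0$. All such pairs are tight.
Therefore
$$
0\le\Big|\sum c_iq_i\Big|^2=-\sum_{i<j}c_ic_j|q_i-q_j|^2\le
-\sum_{i<j}c_ic_j|p_i-p_j|^2=0 .
$$
Hence $\sum c_iq_i=0$ and all pairs of these points are tight. For three
points this contradicts the strict convexity of $\conv q$. For four points, the
numbers $\omega_{ij}-\eta c_ic_j$ are admissible for small $\eta>0$. They have
a larger sum because $\sum_{i<j}c_ic_j<0$. This is a contradiction.
\hfill$\Box$

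\medskip

The segments in part (2) will be called \emph{struts}. From now on,
Definition~\ref{data} is applied to $p$ with
$t_i^\pm=\sum_S\gamma_St_i^{S,\pm}$. Then $F_i=\sum\gamma_SF_i^S$. For a strut
we write
$$
d_{ij}=|p_i-p_j|,\quad \phi_{ij}=\omega_{ij}d_{ij},\quad
e_{ij}=(p_j-p_i)/d_{ij},\quad e_{ij}'=(q_j-q_i)/d_{ij},
$$
so that $F_i=\sum_j\phi_{ij}e_{ij}$ and $F_i'=\sum_j\phi_{ij}e'_{ij}$. By the
law of cosines, the angle between $e'_{ij}$ and $e'_{il}$ does not exceed the
angle between $e_{ij}$ and $e_{il}$. Consequently,
\begin{equation}\label{star}
\Big|\sum_jc_je'_{ij}\Big|\ge\Big|\sum_jc_je_{ij}\Big|\quad
\mbox{if all $c_j\ge0$.}
\end{equation}
In particular, $|F_i'|\ge|F_i|$.

The next lemma contains the inequality which we are going to contradict.

\begin{lemma}\label{global}
Let $w_i=\psi_i+\varepsilon_i/4$ for $i\in H$. Then
$\sum_{i=1}^N\ell_i'<\sum_{i\in H}w_i$.
\end{lemma}

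\noindent\emph{Proof.} Let $M=\sum_{i<j}\omega_{ij}d_{ij}^2$. By (\ref{equil})
and (\ref{sums}),
$$
\sum(t_i^++t_i^-)=M=4\sum(t_i'^++t_i'^-).
$$
Together with (\ref{dual}), this gives
$$
\sum\ell_i=2\pi+M-L_1(p),\qquad \sum\ell_i'=2\pi+\tfrac14(M-L_4(q)).
$$
Since $\arctan$ is concave on $[0,\infty)$, (\ref{sums}) also gives
$\sum\psi_i\ge2\pi$. Using $L_4(q)>L_1(p)$, we obtain
$\sum\ell_i'<\frac34\cdot2\pi+\frac14\sum\ell_i\le\sum w_i$. \hfill$\Box$

\begin{lemma}\label{angles}
Let $i\in V$. Put $\theta=\max\theta_i'^\pm$, $T=\tan\theta$,
$\tau=\sec\theta$ and $\delta=2\tau-\tau_i^+-\tau_i^-$. Then
$0<\chi_i<\pi/2$ and
\begin{equation}\label{psi}
\psi_i-\psi_i'\le(\delta/\tau)\cot\chi_i .
\end{equation}
If $\delta\ge0$, then $\sin\chi_i\ge3T$.
\end{lemma}

\noindent\emph{Proof.} We drop the index $i$ and put $\kappa=(\pi-\alpha)/2$.
By (\ref{chord}), $\theta^{S,\pm}\le\kappa$ for every $S$. Hence
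$\theta^\pm\le\kappa$, and $\chi=\kappa-(\theta^++\theta^-)/2$ lies in
$[0,\pi/2)$. Since $q$ is a contraction of $p$, (\ref{chord}) also gives
$4\sin\theta\le\sin\kappa$, whence $\cos\kappa\le1-8\sin^2\theta$.

If $\delta\ge0$, then $\theta^++\theta^-\le2\theta$ by the convexity of the
secant. Therefore
$$
\sin\chi\ge\sin(\kappa-\theta)\ge T(4\cos^2\theta-\cos\kappa)\ge3T>0 .
$$
For any sign of $\delta$, Lemma~\ref{Fbounds} and (\ref{star}) give
$2\tau\cos\chi'\ge(2\tau-\delta)\cos\chi$. By concavity,
$\cos\chi'\le\cos\chi+(\chi-\chi')\sin\chi$. Hence
$(\psi-\psi')\sin\chi\le(\delta/\tau)\cos\chi$. This shows that $\chi>0$ for
$\delta<0$ too, and proves (\ref{psi}). \hfill$\Box$

\medskip

Since $F_i'\ne0$, every $p_i$ is an end of a strut. So $F_i\ne0$ at every
extreme point of $P=\conv p$. It follows that the extreme points of $P$ are
exactly the points $p_i$, $i\in H$. The set $P$ is not a segment, since
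otherwise we would have $\chi_i=0$ at its ends.

Let $I$ be the set of $k$ such that $p_k$ is an interior point of $P$. For
$k\in I$ we have $\sum_j\phi_{kj}e_{kj}=0$. Hence there is a convex polygon
$R_k$, possibly a segment, with side lengths $\phi_{kj}$ and outer normals
$e_{kj}$. It is unique up to translation.

\begin{lemma}\label{areas}
For each $i\in V$ there are $\sigma_i\ge0$ and $\lambda_{ij}\in[0,1]$ such that
the vectors $F_i^+=\sum_j\lambda_{ij}\phi_{ij}e_{ij}$ and $F_i^-=F_i-F_i^+$
have the form
\begin{equation}\label{split}
F_i^\pm=(\tau_i^\pm-\sigma_i)e_i^\pm+\sigma_ie_i^\mp,
\end{equation}
and
\begin{equation}\label{cover}
\sum_{i\in V}2\sigma_i^2\sin2\chi_i\le\sum_{k\in I}\area R_k .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} (a) We first construct the Maxwell--Cremona lifting of
the stress. From every vertex of $P$ we draw the ray which bisects its outer
normal cone. The struts and the rays divide the plane into faces. We attach a
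vector to each face in such a way that it increases by $\phi_{ij}Je_{ij}$ when
the strut from $p_i$ to $p_j$ is crossed from right to left. This is possible,
because the complement of the rays is simply connected and $F_k=0$ for
$k\notin H$. For a side $s$ of $P$, let $y_s$ be the vector of the face lying
just outside $s$. If $s^-$ and $s^+$ are the sides entering and leaving $p_i$,
then
\begin{equation}\label{jump}
y_{s^-}-y_{s^+}=JF_i .
\end{equation}

For each $S$, let $a,b$ be the consecutive elements of $S$ between which $s$
lies, and put
$$
y_s^S=-\sec\theta_a^{S,+}\,J(p_b-p_a)/|p_b-p_a| .
$$
These vectors satisfy (\ref{jump}) with $F_i^S$ in place of $F_i$. So, after
adding a constant to all the vectors, we have $y_s=\sum\gamma_Sy_s^S$. In
particular, for $i\in V$,
$$
y_{s^\pm}=\tau_i^\pm n_i^\pm,\qquad\mbox{where}\quad n_i^\pm=\mp Je_i^\pm .
$$

Each jump is orthogonal to its strut and points in the direction of crossing.
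Hence the vectors of the faces are the gradients of a convex piecewise affine
function $\Phi$ on $P$. On a side $s$, the function $\Phi$ differs from
$\langle y_s,\cdot\rangle$ by a constant, and $y_s$ is a subgradient of $\Phi$
at every point of $s$. The subdifferential of $\Phi$ at $p_k$, $k\in I$, is a
translate of $R_k$, which we identify with $R_k$. The product
$\langle y_s^S,p_k-p_a\rangle$ is nonnegative for $p_k$ on the arc from $p_a$
to $p_b$, and it vanishes for $k=b$. Since every $S$ contains $V$, we can
normalize $\Phi$ so that
\begin{equation}\label{bdry}
\Phi(p_i)=0\ \ (i\in V),\qquad \Phi(p_k)\ge0\ \ (k\in H).
\end{equation}

(b) Let $\Phi_y(x)=\Phi(x)-\langle y,x\rangle$. For $i\in V$, let $\Delta_i$ be
the open triangle with vertices $0$, $\tau_i^+n_i^+$ and $\tau_i^-n_i^-$. Let
$k\in H$, $k\ne i$. Then $\Phi_y(p_k)-\Phi_y(p_i)$ is a nonconstant affine
function of $y$. It is nonnegative at $0$ by (\ref{bdry}), and at the other two
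vertices because they are subgradients at $p_i$. Hence it is positive on
$\Delta_i$. In particular, the triangles $\Delta_i$ are pairwise disjoint.

Suppose that $y\in\Delta_i$ and that $p_i$ does not minimize $\Phi_y$ on $P$.
Then the set of minimizers does not meet $\partial P$. An extreme point of this
set cannot lie inside a face or inside a strut. So it is a point $p_k$ with
$k\in I$, and $y\in R_k$.

(c) We fix $i\in V$ and drop this index. The directions $e_j$ of the struts lie
between $v^+$ and $v^-$. We raise the weights $\lambda_j$ continuously from $0$
to $1$, one after another, in counterclockwise order. The component of $F^+$
along the bisector of $e^\pm$ changes from $0$ to $(\tau^++\tau^-)\cos\chi$. We
stop when it equals $\tau^+\cos\chi$. Then (\ref{split}) holds with some real
$\sigma$. Let $e_0$ be the direction of the strut at which we stopped.

The constant weights $\tau^+/(\tau^++\tau^-)$ give (\ref{split}) with the
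positive value $\tau^+\tau^-/(\tau^++\tau^-)$ in place of $\sigma$. So, if
$\sigma\le0$, a convex combination of the two systems of weights gives
(\ref{split}) with $\sigma=0$. Such a vertex contributes nothing to
(\ref{cover}).

Let $\sigma>0$. Then $\det(e^+,F^+)=\det(F^-,e^-)=\sigma\sin2\chi>0$, so $e_0$
lies strictly between $e^+$ and $e^-$. Thus
$b_\pm=-\langle n^\pm,e_0\rangle>0$. The vector
$$
y_0=\tau^+n^++JF^+=\sigma(n^++n^-)
$$
is a convex combination of the vectors of the two faces adjacent to the last
strut. Hence the derivative of $\Phi$ at $p_i$ in the direction $e_0$ equals
$\langle y_0,e_0\rangle=-\sigma(b_++b_-)$. Since $\tau^\pm n^\pm$ are
subgradients, $\tau^\pm b_\pm\ge\sigma(b_++b_-)$. Therefore the triangle
$$
\{\mu_+n^++\mu_-n^-:\ \mu_\pm>0,\ \ \mu_+b_++\mu_-b_-<\sigma(b_++b_-)\}
$$
lies in $\Delta_i$. For $y$ in this triangle, $\Phi_y$ decreases from $p_i$ in
the direction $e_0$. By (b), the triangle is covered by the polygons $R_k$. Its
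area is
$$
\frac{\sigma^2(b_++b_-)^2}{2b_+b_-}\sin2\chi\ge2\sigma^2\sin2\chi .
$$
The triangles for different $i$ are disjoint, and (\ref{cover}) follows.
\hfill$\Box$

\section{Estimates at interior points and at vertices}

An interior point of $P$ becomes a vertex after the contraction. We first show
that the angle at this vertex controls the area of $R_k$.

\begin{lemma}\label{interior}
If $k\in I$, then $\area R_k\le0.26\,\ell_k'$.
\end{lemma}

\noindent\emph{Proof.} The directions $e'_{kj}$ lie in an angle of size
$\pi-\psi_k'$. We measure their arguments $\beta_j$ from a direction chosen so
that $\max\beta_j=-\min\beta_j=\beta$. Then $\pi-2\beta\ge\psi_k'$. The function
$e_{kj}\mapsto\beta_j$ is $1$-Lipschitz with respect to arc length. We extend it
to a $1$-Lipschitz function on the unit circle by linear interpolation.

The extension has two zeros $m_1,m_2$ such that both arcs between them have
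length at least $2\beta$. Indeed, if $\beta>0$, we take zeros which separate a
point of maximum from a point of minimum. Let
$$
C=\conv\big(\{m_1,m_2\}\cup B(0,\cos\beta)\big).
$$
The angle between $e_{kj}$ and each of $m_1,m_2$ is at least $|\beta_j|$. Hence
$h_C(e_{kj})\le\cos\beta_j$, and
$$
\sum_j\phi_{kj}h_C(e_{kj})\le\sum_j\phi_{kj}\cos\beta_j\le|F_k'| .
$$
Each of the two caps added to the disk subtends the angle $2\beta$ at the
origin, so the caps do not overlap. Since $\cot\beta\ge\pi/2-\beta$,
$$
\area C=2\sin\beta\cos\beta+(\pi-2\beta)\cos^2\beta\ge\pi-2\beta\ge\psi_k' .
$$
Proposition~\ref{Mink} now gives $4\area R_k\le|F_k'|^2/\psi_k'$. By
Lemma~\ref{Fbounds} and (\ref{small}), we have
$|F_k'|\le1.04\cdot2\sin(\psi_k'/2)\le1.04\,\psi_k'$. Also $|F_k'|\le\ell_k'$
by (\ref{Fl}). The lemma follows. \hfill$\Box$

\medskip

At a vertex of $K_1(p)$ the number $\ell_i'$ may be smaller than $w_i$. The next
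lemma shows that in this case $\sigma_i$ cannot be small.

\begin{lemma}\label{vertex}
If $i\in V$, then $0.26\,(w_i-\ell_i')\le2\sigma_i^2\sin2\chi_i$.
\end{lemma}

\noindent\emph{Proof.} We drop the index $i$ and use the notation of
Lemma~\ref{angles}. Note that
$$
w-\ell'=(\psi-\psi')+(\varepsilon/4-\varepsilon').
$$

(a) We regard $\tan\vartheta-\vartheta$ as a function $E(s)$ of
$s=\sec\vartheta-1$. Its derivative $\sin\vartheta=\sqrt{1-(1+s)^{-2}}$ is
increasing, concave, and vanishes at $0$. Hence $E$ is superadditive and
$E(2s)\le4E(s)$. If $\delta\ge0$, it follows that
\begin{equation}\label{eps}
\varepsilon=E(\tau^+-1)+E(\tau^--1)\le E(2\tau-2)\le4E(\tau-1)\le4\varepsilon'.
\end{equation}
If $\delta<0$, we decrease $\tau^\pm$, keeping them at least $1$, until their
sum is $2\tau$. On the intervals traversed, the derivative of $E$ is at most
$\max\theta^\pm\le\psi$. So $\varepsilon\le4\varepsilon'+|\delta|\psi$. On the
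other hand, (\ref{psi}) gives
$$
\psi'-\psi\ge(|\delta|/\tau)\tan(\psi/2)\ge|\delta|\psi/4 .
$$
Thus $w\le\ell'$ if $\delta<0$.

By (\ref{psi}) and (\ref{eps}), it remains to consider the case $\delta>0$,
$\chi'>\chi$, in which $w-\ell'\le\delta\cot\chi$. Let $h=2\sigma\sin\chi$, so
that $2\sigma^2\sin2\chi=h^2\cot\chi$. Since $0.51^2>0.26$, it suffices to
derive a contradiction from the assumption
\begin{equation}\label{assume}
h<0.51\sqrt\delta .
\end{equation}

(b) Let $t=\max t^\pm$. We have
$\max\tau^\pm-1\le2(\tau-1)-\delta\le T^2-\delta$. Hence $\delta\le T^2$ and
$t^2\le(T^2-\delta)(2+T^2)\le2.07\,(T^2-\delta)$. By (\ref{assume}) and the
Cauchy--Schwarz inequality,
$$
at+bh\le T\sqrt{2.07a^2+0.51^2b^2}\quad\mbox{for $a,b\ge0$.}
$$
In particular,
\begin{equation}\label{num}
h\le0.51\,T,\qquad 0.2\,t+1.02\,h\le0.6\,T,\qquad 0.25\,t+1.25\,h\le0.75\,T .
\end{equation}

Let $G^+=\sum\lambda_j\phi_je_j'$ and $G^-=F'-G^+$. By (\ref{star}) and
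(\ref{split}),
\begin{equation}\label{lower}
|G^\pm|^2\ge|F^\pm|^2=(\tau^\pm)^2-2\tau^\pm h\sin\chi+h^2
\ge1-2h\sin\chi+h^2 .
\end{equation}
We denote the vectors $e'^\pm$ by $g_1,g_2$, where $g_1$ corresponds to the
larger angle $\theta$. Then $F'=\tau g_1+\tilde\tau g_2$ with
$1\le\tilde\tau\le\tau$. Both vectors $G^\pm$ lie in the cone spanned by $g_1$
and $g_2$. We call them $G_1,G_2$, where the direction of $G_1$ is not farther
from $g_1$ than that of $G_2$, and write
$$
G_1=(\tau-\xi_1)g_1+\xi_2g_2,\qquad G_2=\xi_1g_1+(\tilde\tau-\xi_2)g_2 .
$$
All four coefficients are nonnegative. Our ordering means that
$\xi_1/\tau+\xi_2/\tilde\tau\le1$, and so $\xi_1+\xi_2\le\tau$.

(c) Consider the side of $\conv q$ which leaves $q_i$ in the direction $g_1$.
Let $q_i+4m$ be the center of the circle of radius $4$ through its ends, chosen
on the outer side of its line. Then
$$
\langle g_1,m\rangle=\sin\theta,\qquad
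\langle g_2,m\rangle=-\sin(2\chi'-\theta).
$$
The part of the corresponding open disk lying in the closed inner half-plane
is contained in the interior of the lens spanned by the side, hence in the
interior of $K_4(q)$. So no $q_j$ belongs to this open disk. For each strut at
$p_i$, this and (\ref{normal}) give
$$
\langle e_j',m\rangle\le d_j/8\le\tfrac14\langle e_j,u^\pm\rangle .
$$
Therefore
$$
\langle G^\pm,m\rangle\le\tfrac14\langle F^\pm,u^\pm\rangle
=\tfrac14\big(t^\pm+h\cos(\chi+\theta^\pm)\big)\le\tfrac14(t+h\cos\chi).
$$
Applying this to $G_1$, we obtain
\begin{equation}\label{X}
\xi_1\sin\theta+\xi_2\sin(2\chi'-\theta)\ge X,\qquad\mbox{where}\quad
X=T-\tfrac14(t+h\cos\chi).
\end{equation}
By (\ref{num}), $0<X\le T$. By Lemma~\ref{angles},
$\sin\chi'>\sin\chi\ge3T$. So both sines in (\ref{X}) are positive. Their sum
$2\sin\chi'\cos(\chi'-\theta)$ is at most $2\sin\chi'$, and it is at most $5/4$
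by (\ref{small}). Hence
$$
\max\{\xi_1,\xi_2\}\ge\xi,\qquad\mbox{where}\quad
\xi=\max\Big\{\frac{X}{2\sin\chi'},\ \frac{4X}{5}\Big\}<\frac12 .
$$

(d) Let $G=G_1$ if $\xi_1\ge\xi_2$, and let $G=G_2$ otherwise. Then
$G=A_1g_1+A_2g_2$ with $0\le A_1,A_2\le\tau-\xi$ and $A_1+A_2\le\tau$. The norm
attains its maximum over this pentagon at a vertex. Thus, by (\ref{lower}), at
least one of the following inequalities holds:
\begin{align}
1-2h\sin\chi+h^2&\le(\tau-\xi)^2,\label{alt1}\\
1-2h\sin\chi+h^2&\le\tau^2-4\xi(\tau-\xi)\sin^2\chi'.\label{alt2}
\end{align}

The left-hand side is at least $(1-h\sin\chi)^2$. So (\ref{alt1}) implies
$$
\xi-h\sin\chi\le\tau-1\le T^2/2<0.13\,T .
$$
But $\sin\chi+0.2\cos\chi\le1.02$, and (\ref{num}) gives
$$
\xi-h\sin\chi\ge0.8\,T-0.2\,t-1.02\,h\ge0.2\,T .
$$
Hence (\ref{alt1}) is impossible.

Since $X/(2\sin\chi')\le\xi<1/2$, we have
$$
4\xi(\tau-\xi)\sin^2\chi'\ge X(2\sin\chi'-X)\ge X(2\sin\chi-X).
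$$
As $\tau^2=1+T^2$, inequality (\ref{alt2}) implies
$$
(X-h)(2\sin\chi-X-h)\le T^2 .
$$
By (\ref{num}), the first factor is at least $T-0.25\,t-1.25\,h\ge T/4$, and the
second factor is at least $6T-T-0.51\,T>4T$. Hence (\ref{alt2}) is also
impossible. So (\ref{assume}) is false, and the lemma is proved. \hfill$\Box$

\section{Contraction inequalities for the perimeter}

\begin{theorem}\label{main}
Let $p$ be a finite configuration contained in a disk of radius $r$, and let
$q$ be a contraction of $p$ in the plane. Then $L_{4r}(q)\le L_r(p)$.
Equivalently,
$$
\per\bigcap_{i=1}^NB(q_i,4r)\ge\per\bigcap_{i=1}^NB(p_i,r)+6\pi r .
$$
\end{theorem}

\noindent\emph{Proof.} The two forms are equivalent by (\ref{dual}). Suppose
that they fail, and consider the extremal pair of Section~3. For
$i\in H\setminus V$, relations (\ref{Fl}) and (\ref{star}) give
$\ell_i'\ge|F_i'|\ge|F_i|=\ell_i\ge w_i$. By Lemmas~\ref{vertex}, \ref{areas}
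and \ref{interior},
$$
0.26\sum_{i\in V}(w_i-\ell_i')\le\sum_{i\in V}2\sigma_i^2\sin2\chi_i
\le\sum_{k\in I}\area R_k\le0.26\sum_{k\in I}\ell_k' .
$$
Since $H$ and $I$ are disjoint, we get
$\sum_{i\in H}w_i\le\sum_{i=1}^N\ell_i'$. This contradicts Lemma~\ref{global}.
\hfill$\Box$

\medskip

For sets of centers which are curved enough, the radius can be kept the same on
both sides.

\begin{corollary}\label{cor}
Let $K$ be a $\rho$-spindle convex set and let $f:K\to\mathbb{R}^2$ be
$1$-Lipschitz. Then, for every $r\ge4\rho$,
\begin{equation}\label{exact}
\per\bigcap_{x\in K}B(f(x),r)\ge\per\bigcap_{x\in K}B(x,r).
\end{equation}
\end{corollary}

\noindent\emph{Proof.} Let $E_n$ be an increasing sequence of finite subsets of
$K$ with dense union. A disk of radius $\rho$ is an intersection of disks of any
larger radius. So $\conv E_n\subset K_s(E_n)\subset K$, and
$L_s(E_n)\to\per K$, for every $s\ge\rho$. By Theorem~\ref{main} and
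(\ref{dual}),
$$
\per Y_r(f(E_n))\ge2\pi r-L_{r/4}(E_n),\qquad
\per Y_r(E_n)=2\pi r-L_r(E_n).
$$
The right-hand sides have the same limit. The convex sets on the left decrease
to $Y_r(f(K))$ and $Y_r(K)$, so their perimeters converge. This gives
(\ref{exact}). \hfill$\Box$

\begin{rem}
Letting $r\to\infty$ in Theorem~\ref{main}, we recover the inequality
$\per\conv q\le\per\conv p$ of \cite{Su}, \cite{A}, \cite{CP}, which was not used
in the proof.
\end{rem}

By Proposition~\ref{Kirsz}, every contraction of $p$ extends to $K_r(p)$, and
$Y_r(K_r(p))=Y_r(p)$. Together with the proof of Corollary~\ref{cor}, this shows
that what is left of Problem~\ref{Alex} is exactly the following question.

\begin{problem}
Does (\ref{exact}) hold for $\rho\le r<4\rho$?
\end{problem}

\end{document}
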